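\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\prob}{{\bf P}}
\newcommand{\e}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{A\!\!}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Forward Propagation for Online Optimization of Stochastic Differential Equations without Global Dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forward propagation algorithm of Wang and Sirignano optimizes the stationary distribution of a stochastic differential equation (SDE) along a single simulation. It is known to converge when the SDE is strongly dissipative at every point. We replace this hypothesis by contraction of the linearized flow in $L^p$ at one fixed time, for some $p\in(1,2]$. The new class contains multi-well models and models whose gradient estimate has infinite stationary variance. For every learning rate in $L^p\setminus L^1$, the gradient of the objective tends to zero outside an event whose probability we bound. This event is null under a weaker dissipativity condition with the optimal constant, for drifts that are dissipative outside a ball when the noise is large, and for the entire class when a vanishing speed limit is placed on the parameter. We also prove convergence rates. Counterexamples show that the threshold $p>1$, the integrability exponent of the learning rate and the exponent of the almost sure rate are sharp, and that the exceptional event cannot always be removed.
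\end{abstract}

\section{Introduction}

Many stochastic models are calibrated through their long-run statistics. Let $X^{\theta,x}_t\in\R^d$ solve
\begin{equation}\label{sde}
dX^{\theta,x}_t=\mu(X^{\theta,x}_t,\theta)\,dt+\sigma(X^{\theta,x}_t,\theta)\,dW_t,\qquad X_0^{\theta,x}=x,
\end{equation}
with a parameter $\theta\in\R^\ell$ and a Brownian motion $W$ in $\R^m$. Write $\pi_\theta$ for its stationary law. Given observables $f:\R^d\to\R^N$ and targets $\beta\in\R^N$, we want to minimize
\begin{equation}\label{objective}
J(\theta)=|F(\theta)-\beta|^2,\qquad F(\theta)=\int f\,d\pi_\theta .
\end{equation}

Wang and Sirignano \cite{WS1} proposed to update $\theta$ during the simulation. Their algorithm runs the state $X_t$, a sensitivity $\tilde X_t\in\R^{d\times\ell}$, and a second state $\bar X_t$ driven by an independent Brownian motion $\bar W$:
\begin{equation}\label{fast}
\begin{aligned}
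dX_t&=\mu(X_t,\theta_t)\,dt+\sigma(X_t,\theta_t)\,dW_t,\\
d\tilde X_t&=\big(\mu_x(X_t,\theta_t)\tilde X_t+\mu_\theta(X_t,\theta_t)\big)dt+\big(\sigma_x(X_t,\theta_t)\tilde X_t+\sigma_\theta(X_t,\theta_t)\big)dW_t,\\
d\bar X_t&=\mu(\bar X_t,\theta_t)\,dt+\sigma(\bar X_t,\theta_t)\,d\bar W_t .
\end{aligned}
\end{equation}
The second equation is read column by column, and $\sigma_xv\in\R^{d\times m}$ is the derivative of $\sigma$ in the direction $v$. Matrices carry the Frobenius norm. With $Z_t=(X_t,\tilde X_t,\bar X_t)$ and a learning rate $\alpha_t$, the parameter follows
\begin{equation}\label{original}
\frac{d\theta_t}{dt}=-\alpha_tG(Z_t),\qquad G(x,\tilde x,\bar x)=2\big(\nabla f(x)\tilde x\big)^\top\big(f(\bar x)-\beta\big).
\end{equation}
This is a perturbed gradient flow:
\begin{equation}\label{split}
\frac{d\theta_t}{dt}=\underbrace{-\alpha_t\nabla J(\theta_t)}_{\text{descent}}\ -\ \underbrace{\alpha_t\big(G(Z_t)-\nabla J(\theta_t)\big)}_{\text{fluctuation}} .
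\end{equation}

The main theorem of \cite{WS2} states that $\nabla J(\theta_t)\to0$ almost surely. Its central hypothesis is that, for some $\lambda>0$ and all $x,y,\theta$,
\begin{equation}\label{old}
\langle\mu(x,\theta)-\mu(y,\theta),x-y\rangle+\tfrac72|\sigma(x,\theta)-\sigma(y,\theta)|^2\le-\lambda|x-y|^2 .
\end{equation}
This excludes every Langevin equation with a nonconvex potential, and it forces $\tilde X_t$ to have eight bounded moments. We show that contraction on average, with slightly more than one moment, is enough.

\subsection{Contributions of this Paper}

Theorem \ref{main} contains the main theorem of \cite{WS2} and extends it in three directions.
\begin{itemize}
\item \emph{Models.} We assume only that the Jacobian $\nabla_xX_T^{\theta,x}$ contracts in $L^p$ at one time $T$, with $p>1$. This holds for scalar elliptic SDEs that contract at large distances, and for their cooperative analogues with additive noise in any dimension. The number of wells and the size of the noise are arbitrary. For pointwise dissipative models, the constant $\frac72$ in \eqref{old} is lowered to $\frac12$, which is optimal for square integrable learning rates.
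\item \emph{Regularity.} The coefficients need only bounded Lipschitz first derivatives. The learning rate may be any nonnegative function in $L^p\setminus L^1$.
\item \emph{Rates.} We bound the time average of $|\nabla J(\theta_t)|^2$ over $[0,T]$ at the rate $T^{-(1-1/p)}$. We also obtain the sharp exponent of almost sure convergence to a nondegenerate minimizer. No rate is given in \cite{WS2}.
\end{itemize}

Two difficulties appear once \eqref{old} is dropped. First, we have no uniform moment bound on second derivatives of the flow, so the smooth Poisson solutions of \cite{WS2} are unavailable. We use a time-dependent corrector that is only H\"older continuous, and absorb the loss of regularity into the descent term.

Second, stability for each fixed $\theta$ no longer implies stability of the coupled system. A large $\tilde X_t$ moves $\theta_t$ quickly, and this can make $\tilde X_t$ larger still. We bound the probability of such a runaway, identify cases in which it has probability zero, and show that it can occur. It can always be prevented by a speed limit $r_t\in(0,\infty]$:
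\begin{equation}\label{update}
\frac{d\theta_t}{dt}=-\Pi_{r_t}\big(\alpha_tG(Z_t)\big),
\end{equation}
where $\Pi_r$ is the projection onto $\{|y|\le r\}$. We analyze \eqref{update} throughout. \emph{The choice $r\equiv\infty$ is the original algorithm \eqref{original}.}

\subsection{Literature Review}

The closest results are \cite{WS1}, for Ornstein--Uhlenbeck processes, and \cite{WS2}. We know of no convergence theorem for \eqref{original} for nonlinear models without global dissipativity. Continuous-time gradient methods for estimation from observed paths are studied in \cite{SS1,SS2,SKP}; there the observed process is not affected by the current parameter. A single-loop method for optimizing through samplers is developed in \cite{Marion}. The discrete-time relative of \eqref{original} is real-time recurrent learning, which is analyzed in \cite{MO,LSS}.

For a \emph{fixed} parameter, the sensitivity estimator is justified by Assaraf, Jourdain, Leli\`evre and Roux \cite{AJLR} for Langevin equations that need not be convex, and by Flynn \cite{Flynn} for contracting Markov chains. Contraction without global dissipativity is established by Eberle \cite{Eberle} through reflection coupling, and by Monmarch\'e for large noise \cite{Mon1} and in $L^p$ Wasserstein distances \cite{Mon2}. Our classes of examples rest on these ideas. Those papers do not treat the feedback of the sensitivity into the parameter. For unstable flows, which are outside our scope, Ni \cite{Ni} proposes a different estimator.

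Matching $p$-th moments of the noise with $p$-summable steps is known in stochastic approximation with martingale difference noise; see \cite{NNNM}, which also proves sharpness in that setting and gives earlier references. The fluctuation in \eqref{split} is biased and correlated, and a moment bound for it is part of what must be proved. Our corrector is a perturbed test function in the sense of Kushner and Yin \cite{KY}, and it replaces the Poisson solution of \cite{BMP,SS1,WS2}. The final step is a crossing argument as in \cite{BT}. The speed limit is a form of gradient clipping.

\subsection{Organization of Paper}

Section \ref{results} states the assumptions and results, and Section \ref{proof} proves the convergence theorem. The appendices contain the ergodic estimates, the verification of the examples, and the counterexamples.

\section{Main Results}\label{results}

The initial values $Z_0,\theta_0$ are deterministic and arbitrary. Fix $p\in(1,2]$. Let $\Phi^{\theta,x}_t=\nabla_xX^{\theta,x}_t$, so that $d\Phi_t=\mu_x\Phi_t\,dt+\sigma_x\Phi_t\,dW_t$ and $\Phi_0=I$.

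\begin{assumption}\label{A1}
(Regularity) The functions $\mu,\sigma,f$ are continuously differentiable, their first derivatives are bounded and globally Lipschitz, and $\sup_\theta(|\mu(0,\theta)|+|\sigma(0,\theta)|)<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
(Contraction in $L^p$) There is $T_0>0$ such that
$\displaystyle\sup_{x,\theta}\ \sup_{|v|=1}\ \e\big|\Phi^{\theta,x}_{T_0}v\big|^p<1$.
\end{assumption}

\begin{assumption}\label{A3}
(Learning rate) The deterministic measurable functions $\alpha_t\in[0,\infty)$ and $r_t\in(0,\infty]$ satisfy
\[
\int_0^\infty\alpha_t\,dt=\infty,\qquad \cA:=\int_0^\infty\alpha_t^p\,(1+r_t^{1-p})\,dt<\infty .
\]
\end{assumption}

\begin{remark}\leavevmode
\begin{itemize}
\item For the original algorithm, A\ref{A3} says that $\alpha\in L^p\setminus L^1$. The pair $\alpha_t=\alpha_0/(1+t)$, $r_t=1/\log(e+t)$ satisfies A\ref{A3} for every $p>1$, so it can be used without knowing $p$.
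\item A\ref{A2} is an open condition in the exponent; see \eqref{q}. If its inequality holds with exponent $1$, then A\ref{A2} holds for some $p>1$.
\item The noise may be degenerate, and $\theta_t$ is not assumed to be bounded.
\end{itemize}
\end{remark}

\begin{proposition}\label{classes}
Assume A\ref{A1}. Let $\lambda,R,\sigma_0$ denote positive constants independent of $\theta$.
\begin{itemize}
\item[(a)] A\ref{A2} holds if, for all $x,\theta$ and all unit vectors $v$,
\begin{equation}\label{Dp}
\langle\mu_xv,v\rangle+\tfrac12|\sigma_xv|^2-\tfrac{2-p}{2}\,|v^\top(\sigma_xv)|^2\le-\lambda .
\end{equation}
\item[(b)] A\ref{A2} holds for every $p\le2$ if $\langle\mu_xv,v\rangle\le-\lambda|v|^2$ whenever $|x|\ge R$, and $\sigma=\varsigma I_d$ with $\varsigma\ge\varsigma_0$. Here $\varsigma_0$ depends only on $\mu$.
\item[(c)] Suppose that $\sigma\sigma^\top\ge\sigma_0^2I$ and that
$\langle\mu(x,\theta)-\mu(y,\theta),x-y\rangle\le-\lambda|x-y|^2$ whenever $|x-y|\ge R$.
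Then A\ref{A2} holds for some $p>1$ if $d=1$. The same is true in any dimension if $\sigma$ does not depend on $x$ and $\partial\mu_i/\partial x_j\ge0$ for $i\ne j$.
\end{itemize}
\end{proposition}

For instance, (c) covers $dX_t=(-X_t+A(\theta)\tanh X_t+h(\theta))\,dt+\varsigma\,dW_t$ for every $\varsigma>0$, when $A,h\in C_b^2$ and $A$ has nonnegative off-diagonal entries. This drift can have $2^d$ stable equilibria.

The event that there is no runaway is
\[
\cS=\Big\{\lim_{t\to\infty}\ \sup_{0\le s\le1}|\theta_{t+s}-\theta_t|=0\Big\}.
\]

\begin{theorem}\label{main}
Assume A\ref{A1}--A\ref{A3}. Then $\pi_\theta$ exists and is unique, and $\nabla J$ exists and is bounded and $(p-1)$-H\"older. The system \eqref{fast}, \eqref{update} has the following properties.
\begin{itemize}
\item[(i)] Almost surely on $\cS$, the value $J(\theta_t)$ converges, $\int_0^\infty\alpha_t|\nabla J(\theta_t)|^2dt<\infty$, and
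\[
\lim_{t\to\infty}|\nabla J(\theta_t)|=0 .
\]
\item[(ii)] In cases (a) and (b) of Proposition \ref{classes}, $\prob(\cS)=1$ for every $r$, including $r\equiv\infty$. If $r_t\to0$, then $\prob(\cS)=1$ with no further condition on the model.
\item[(iii)] There is always an event $\cS_0\subset\cS$ such that
\[
\prob(\cS_0)\ge1-C\int_0^\infty\alpha_t^p\,dt,\qquad
\e\Big[\one_{\cS_0}\int_0^\infty\alpha_t|\nabla J(\theta_t)|^2dt\Big]\le C(1+\cA).
\]
The constant $C$ does not depend on $\alpha$ or $r$, and the condition $\int\alpha_t\,dt=\infty$ is not needed here. In cases (a) and (b) one can take $\prob(\cS_0)=1$.
\item[(iv)] Let $\alpha_t=\alpha_0(1+t)^{-\gamma}$ with $1/p<\gamma\le1$, and let $r_t\ge1/\log(e+t)$. Let $\theta^*$ be a critical point at which $\nabla J$ is differentiable, and suppose that the least eigenvalue $\lambda^*$ of $\nabla^2J(\theta^*)$ is positive. If $\gamma=1$, suppose also that $\alpha_0\lambda^*\ge1-1/p$. Then, almost surely on $\{\theta_t\to\theta^*\}$,
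\[
|\theta_t-\theta^*|=o(t^{-\eta})\qquad\text{for every }\eta<\gamma-1/p .
\]
\end{itemize}
\end{theorem}

The hypotheses of \cite{WS2} imply A\ref{A1}, A\ref{A3} and \eqref{Dp} with $p=2$; for the last of these, let $y\to x$ in \eqref{old}. Parts (i) and (ii) therefore contain the theorem of \cite{WS2}. Taking $\alpha=T^{-1/p}\one_{[0,T]}$ and $r\equiv\infty$ in (iii) gives, in cases (a) and (b),
\[
\frac1T\int_0^T\e|\nabla J(\theta_t)|^2\,dt\le C\,T^{-(1-1/p)} .
\]

The second theorem marks the limits of the algorithm.

\begin{theorem}\label{sharp}
Consider the original algorithm \eqref{original} with $\ell=N=1$.
\begin{itemize}
\item[(i)] For each $\kappa\in(0,2]$ there is a model satisfying A\ref{A1}, with Gaussian stationary laws and $J(\theta)=\sin^2\theta$, for which A\ref{A2} and \eqref{Dp} each hold with exponent $p\in[1,2]$ exactly when $p<\kappa$. Start it from $Z_0=0$. If $\alpha$ is nonincreasing and $\int_0^\infty\alpha_t^\kappa dt=\infty$, then
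\[
\limsup_{t\to\infty}|\nabla J(\theta_t)|=1\quad\text{almost surely.}
\]
If $\alpha_t=\alpha_0(1+t)^{-\gamma}$ with $1/\kappa<\gamma\le1$, then almost surely there is no $\theta^*$ with $|\theta_t-\theta^*|=o(t^{-(\gamma-1/\kappa)})$.
\item[(ii)] There are a model satisfying A\ref{A1} and A\ref{A2} with $p=2$, and an initial value, for which $\alpha_t=1/(1+t)$ gives $\prob(\cS)=0$ and $\nabla J(\theta_t)\not\to0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{consequences}\leavevmode
\begin{itemize}
\item In the model of (i), the learning rate $(1+t)^{-\gamma}$ with $0<\gamma\le1$ gives $\nabla J(\theta_t)\to0$ if and only if $\gamma\kappa>1$. For $\kappa=1$ the quantity $\e|\Phi_t|$ stays bounded, and yet every nonincreasing, nonintegrable learning rate fails.
\item The theorem of \cite{WS2} remains true with $\frac12$ in place of $\frac72$. It is false with any smaller constant; see Appendix \ref{appC}.
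\item Sharpness refers to the class of models. We do not claim that A\ref{A2} is necessary for each individual model. We also leave open whether $\prob(\cS)=1$ in case (c) when $r\equiv\infty$.
\end{itemize}
\end{remark}

\section{Proof}\label{proof}

The system \eqref{fast}, \eqref{update} has a unique global strong solution. Indeed, its coefficients are locally Lipschitz, $\alpha$ is locally integrable, and the coefficients of \eqref{fast} grow linearly in $Z$, uniformly in $\theta$. Let $(\cF_t)$ be the usual filtration of $(W,\bar W)$. Constants $C,c>0$ may change from line to line. Outside the proof of Theorem \ref{main}(iv) and Appendix \ref{appC}, they do not depend on $\alpha$ or $r$. We write $\|\cdot\|_k$ for the $L^k(\prob)$ norm.

We use three standard facts.
\begin{itemize}
\item Let $k\ge1$. If the drift and diffusion coefficients of an It\^o process $\xi$ on $[s,s+T]$ are bounded by $L(|\xi_t|+h_t)$, then
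\begin{equation}\label{bdg}
\Big\|\sup_{[s,s+T]}|\xi|\Big\|_k\le C_{k,L,T}\Big(\|\xi_s\|_k+\Big\|\sup_{[s,s+T]}h\Big\|_k\Big),
\end{equation}
and the same holds conditionally on $\cF_s$. To see this, localize, apply the Burkholder--Davis--Gundy inequality on intervals short enough to absorb the term in $\xi$, and iterate.
\item (Robbins--Siegmund \cite{RS}) If $U_n,A_n,B_n\ge0$ are adapted and $\e[U_{n+1}|\cF_n]\le U_n-A_n+B_n$, then almost surely on $\{\sum B_n<\infty\}$ the sequence $U_n$ has a finite limit and $\sum A_n<\infty$.
\item (Chow, \cite[Theorem 2.17]{HH}) If $M_n$ are martingale differences and $1\le p\le2$, then $\sum M_n$ converges almost surely on $\{\sum\e[|M_{n+1}|^p|\cF_n]<\infty\}$.
\end{itemize}

By \eqref{bdg}, $\|\Phi^{\theta,x}_{T_0}v\|_{2p}\le C|v|$. Interpolate between this bound and A\ref{A2} with H\"older's inequality. For every $q\in(p,p+1]$ close enough to $p$, there is then $\rho_0\in(0,1)$ with
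\begin{equation}\label{q}
\|\Phi^{\theta,x}_{T_0}v\|_q\le\rho_0|v|\qquad\text{for all }x,\theta,v .
\end{equation}
This argument also applies when $p=1$. Fix such a $q$ and set
\[
\nu=p-1\in(0,1],\qquad \epsilon=\frac{q-p}{1+q-p}\in(0,\tfrac12],\qquad\text{so that}\quad\frac1{1-\epsilon}+\nu=q .
\]
For $z=(x,\tilde x,\bar x)$ define
\[
\tilde V(z)=1+|x|+|\tilde x|,\qquad\bar V(z)=1+|\bar x|,\qquad V=\tilde V\bar V .
\]
Then $|G|\le CV$. Let $Z^{\theta,z}$ solve \eqref{fast} from $z$ with the constant parameter $\theta$, and put
\[
g_t(z,\theta)=\e\,G(Z_t^{\theta,z})-\nabla J(\theta).
\]
The following estimates for a fixed parameter are proved in Appendix \ref{appA}.

\begin{proposition}[Ergodicity]\label{ergodic}
Under A\ref{A1} and A\ref{A2}, $\pi_\theta$ exists and is unique, $J$ is bounded, and $\nabla J$ is bounded and $\nu$-H\"older. There is $c_0>0$ such that, for all $t\ge0$ and all $z,z',\theta,\theta'$,
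\begin{align}
\|V(Z_t^{\theta,z})\|_q&\le C+Ce^{-c_0t}V(z),\label{drift}\\
|g_t(z,\theta)|&\le Ce^{-c_0t}V(z),\label{decay}\\
|g_t(z,\theta)-g_t(z',\theta')|&\le C\bar V(z)\Big(|\tilde x-\tilde x'|+\big(|x-x'|+|\theta-\theta'|\big)^\nu\tilde V(z')\Big)\notag\\
&\quad+C\tilde V(z')\big(|\bar x-\bar x'|+|\theta-\theta'|\big).\label{holder}
\end{align}
\end{proposition}

Choose $T$ with $Ce^{-c_0T}\le\frac14$ in \eqref{drift}, and take it as the unit of time. This replaces $(\mu,\sigma,\alpha_t,r_t)$ by $(T\mu,\sqrt T\sigma,T\alpha_{Tt},Tr_{Tt})$. It preserves A\ref{A1}--A\ref{A3}, $J$ and $\cS$. We may thus assume that
\begin{equation}\label{unit}
\|V(Z_1^{\theta,z})\|_q\le\tfrac14V(z)+C .
\end{equation}
For integers $n\ge0$, let $\e_n$ and $\|\cdot\|_{k,n}$ be the expectation and the $L^k$ norm conditional on $\cF_n$. Set
\[
V_n=V(Z_n),\qquad D_n=\nabla J(\theta_n),\qquad a_n=\int_n^{n+1}\alpha_t\,dt,\qquad\Delta_n=\sup_{n\le t\le n+1}|\theta_t-\theta_n| .
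\]
Thus $\cS=\{\Delta_n\to0\}$. On $[n,n+1]$, let $Z^\circ$ solve \eqref{fast} from $Z_n$ with the same Brownian motions and with the parameter frozen at $\theta_n$.

\begin{lemma}[Freezing the parameter]\label{freeze}
Let $\vartheta$ be a continuous adapted path on $[n,n+1]$, and put $\Delta=\sup|\vartheta_t-\theta_n|$. Let $Z^\vartheta$ solve \eqref{fast} from $Z_n$ with parameter $\vartheta$. For $k\ge1$, with suprema over $[n,n+1]$,
\begin{gather}
\|\sup\tilde V(Z^\vartheta)\|_{k,n}\le C\tilde V(Z_n),\qquad\|\sup\bar V(Z^\vartheta)\|_{k,n}\le C\bar V(Z_n),\label{f1}\\
\big\|\sup\big(|X^\vartheta-X^\circ|+|\bar X^\vartheta-\bar X^\circ|\big)\big\|_{k,n}\le C\|\Delta\|_{k,n},\qquad
\big\|\sup|\tilde X^\vartheta-\tilde X^\circ|\big\|_{k,n}\le C\tilde V(Z_n)\|\Delta\|_{2k,n}.\label{f2}
\end{gather}
Moreover, for $s\in[n,n+1]$ and $t\ge0$,
\begin{gather}
\|\sup V(Z)\|_{k,n}\le CV_n,\qquad\|\Delta_n\|_{k,n}\le Ca_nV_n,\label{f3}\\
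\e_n\big|g_t(Z_s,\theta_s)-g_t(Z^\circ_s,\theta_n)\big|\le CV_n\min\big\{e^{-c_0t},(a_nV_n)^\nu\big\}.\label{f4}
\end{gather}
\end{lemma}

\begin{proof}
Linear growth and \eqref{bdg} give \eqref{f1}. The coefficients of $X^\vartheta-X^\circ$ are bounded by $C(|X^\vartheta-X^\circ|+\Delta)$, and likewise for $\bar X$. Those of $\tilde X^\vartheta-\tilde X^\circ$ are bounded by
\[
C|\tilde X^\vartheta-\tilde X^\circ|+C\big(|X^\vartheta-X^\circ|+\Delta\big)\big(1+|\tilde X^\circ|\big).
\]
So \eqref{f2} follows from \eqref{bdg} and the Cauchy--Schwarz inequality.

Now take $\vartheta=\theta$. Then \eqref{f1} and $\Delta_n\le Ca_n\sup V(Z)$ give \eqref{f3}. By \eqref{decay}, the left side of \eqref{f4} is at most $Ce^{-c_0t}V_n$. This proves \eqref{f4} when $a_nV_n\ge1$. By \eqref{holder}, H\"older's inequality and \eqref{f1}--\eqref{f3}, the left side is also at most $CV_n(a_nV_n+(a_nV_n)^\nu)$. This settles the case $a_nV_n<1$.
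\end{proof}

We next bound the moments of the coupled system for as long as the parameter moves slowly.

\begin{lemma}[Moment bound]\label{moment}
There is $\delta>0$, independent of $\alpha$ and $r$, such that the events $\Omega_{j,n}=\{\Delta_i<\delta\text{ for }j\le i<n\}\in\cF_n$ satisfy
\begin{equation}\label{mom}
\sup_{n\ge j}\|V_n\one_{\Omega_{j,n}}\|_q\le\|V_j\|_q+C<\infty .
\end{equation}
Consequently, for every summable deterministic sequence $w_n\ge0$, we have $\sum w_nV_n^q<\infty$ almost surely on $\cS$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be $\theta$ stopped when $|\theta_t-\theta_n|$ first reaches $\delta$. Then $\Delta\le\delta$, and $Z^\vartheta=Z$ on $[n,n+1]$ if $\Delta_n<\delta$. We have
\[
|V(z)-V(z')|\le\big(|x-x'|+|\tilde x-\tilde x'|\big)\bar V(z)+\tilde V(z')|\bar x-\bar x'| .
\]
Hence \eqref{f1} and \eqref{f2} give $\|V(Z^\vartheta_{n+1})-V(Z^\circ_{n+1})\|_{q,n}\le C\delta V_n$. Choose $\delta$ so that $C\delta\le\frac14$. With \eqref{unit} we obtain
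$\|V_{n+1}\one_{\{\Delta_n<\delta\}}\|_{q,n}\le\frac12V_n+C$, and therefore
\[
\|V_{n+1}\one_{\Omega_{j,n+1}}\|_q\le\tfrac12\|V_n\one_{\Omega_{j,n}}\|_q+C .
\]
Since $\|V_j\|_q<\infty$ by \eqref{f3}, this proves \eqref{mom}. It follows that $\sum w_nV_n^q<\infty$ almost surely on each $\Omega_{j,\infty}$, and these events cover $\cS$.
\end{proof}

In cases (a) and (b) of Proposition \ref{classes}, the indicator is unnecessary. We show in Appendix \ref{appB} that in these cases, for $q$ close enough to $p$,
\begin{equation}\label{uniform}
\sup_{t\ge0}\e\,V(Z_t)^q\le C .
\end{equation}

We now turn to the fluctuation in \eqref{split}. Put $\rho=e^{-c_0\epsilon}$ and
\[
b_n=\sum_{k\ge0}\rho^ka_{n+k},\qquad e_n=b_n^p+\int_n^{n+1}\alpha_t^pr_t^{1-p}dt,\qquad Y_n=V_n(a_nV_n)^{(1-\epsilon)\nu}.
\]
Jensen's inequality gives $\sum b_n^p\le C\sum a_n^p\le C\int\alpha_t^pdt$. We will use the relations
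\begin{equation}\label{relations}
b_n=a_n+\rho b_{n+1},\qquad\sum_ne_n\le C\cA,\qquad b_{n+1}Y_n^{1/(1-\epsilon)}=b_{n+1}a_n^\nu V_n^q\le Ce_nV_n^q .
\end{equation}
The first of these implies $a_n\le b_n$ and $b_{n+1}\le Cb_n$. Define the corrector
\[
u(n,z,\theta)=\int_0^\infty\alpha_{n+t}\,g_t(z,\theta)\,dt,\qquad u_n=u(n,Z_n,\theta_n).
\]
Because the learning rate is inside the integral, we never need to differentiate it.

\begin{lemma}[Fluctuations]\label{fluct}
There are $\cF_n$-measurable $R_n$ and martingale differences $M_{n+1}$ such that
\begin{equation}\label{decomp}
(\theta_{n+1}-u_{n+1})-(\theta_n-u_n)=-a_nD_n+R_n+M_{n+1},
\end{equation}
and
\begin{equation}\label{sizes}
|u_n|\le Cb_nV_n,\qquad|R_n|\le Ce_nV_n^p+Cb_{n+1}Y_n,\qquad\e_n|M_{n+1}|^p\le Cb_n^pV_n^p .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $u_n$ follows from \eqref{decay}. Let $M_{n+1}$ be $\theta_{n+1}-\theta_n-u_{n+1}$ minus its conditional mean. Its bound follows from \eqref{f3}. Now \eqref{decomp} defines $R_n$.

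The Markov property of the frozen system gives
\[
u_n=\e_n\Big[\int_n^{n+1}\alpha_s\big(G(Z_s^\circ)-D_n\big)ds+u(n+1,Z^\circ_{n+1},\theta_n)\Big].
\]
Hence
\begin{align*}
R_n={}&\e_n\int_n^{n+1}\Big(\alpha_sG(Z_s)-\Pi_{r_s}\big(\alpha_sG(Z_s)\big)\Big)ds+\e_n\int_n^{n+1}\alpha_s\big(G(Z_s^\circ)-G(Z_s)\big)ds\\
&+\e_n\big[u(n+1,Z^\circ_{n+1},\theta_n)-u(n+1,Z_{n+1},\theta_{n+1})\big].
\end{align*}
Since $|y-\Pi_ry|\le|y|^pr^{1-p}$, the first term has norm at most $Ce_nV_n^p$. For the second, write $G=g_0+\nabla J$ and use \eqref{f4}, \eqref{f3} and the H\"older continuity of $\nabla J$. This gives the bound $Ca_nV_n(a_nV_n)^\nu\le Ce_nV_n^p$. For the third, use \eqref{f4} and $\min\{A,B\}\le A^\epsilon B^{1-\epsilon}$. This gives the bound
\[
CY_n\int_0^\infty\alpha_{n+1+t}\,e^{-c_0\epsilon t}dt\le Cb_{n+1}Y_n.\qedhere
\]
\end{proof}

The terms $b_{n+1}Y_n$ need not be summable. In the increment of $J$, however, they are multiplied by $D_n$, and the next lemma absorbs them into the descent. Define
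\[
U_n=J(\theta_n)-\langle D_n,u_n\rangle-\tfrac12b_n|D_n|^2+C_0(1+b_n^pV_n^p).
\]
The second and third terms are bounded by $Cb_nV_n$, so we can fix $C_0$ such that $U_n\ge0$.

\begin{lemma}[Descent]\label{descent}
For every $n\ge0$,
\[
\e_nU_{n+1}\le U_n-\tfrac{1-\rho}4\,b_n|D_n|^2+Ce_nV_n^q .
\]
\end{lemma}

\begin{proof}
Since $\nabla J$ is $\nu$-H\"older,
\[
J(\theta_{n+1})\le J(\theta_n)+\langle D_n,\theta_{n+1}-\theta_n\rangle+C\Delta_n^p,\qquad|D_{n+1}-D_n|\le C\Delta_n^\nu .
\]
By \eqref{f3}, \eqref{sizes} and the boundedness of $\nabla J$, each of
\[
\Delta_n^p,\qquad|D_{n+1}-D_n|\,|u_{n+1}|,\qquad b_{n+1}\big||D_{n+1}|^2-|D_n|^2\big|,\qquad b_{n+1}^pV_{n+1}^p
\]
has conditional mean at most $Cb_n^pV_n^p$. Using \eqref{decomp}, and then $b_n-b_{n+1}=a_n-(1-\rho)b_{n+1}$, we find
\begin{align*}
\e_nU_{n+1}-U_n&\le-a_n|D_n|^2+\langle D_n,R_n\rangle+\tfrac12(b_n-b_{n+1})|D_n|^2+Cb_n^pV_n^p\\
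&\le-\tfrac12a_n|D_n|^2-\tfrac{1-\rho}2b_{n+1}|D_n|^2+Cb_{n+1}|D_n|Y_n+Ce_nV_n^p .
\end{align*}
As $D_n$ is bounded and $2\epsilon\le1$, we have $|D_n|\le C|D_n|^{2\epsilon}$. Young's inequality with exponents $1/\epsilon$ and $1/(1-\epsilon)$ then gives
\[
C|D_n|Y_n\le\tfrac{1-\rho}4|D_n|^2+C'Y_n^{1/(1-\epsilon)} .
\]
The lemma follows from \eqref{relations} and $a_n+b_{n+1}\ge b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements on $\pi_\theta$ and $\nabla J$ are in Proposition \ref{ergodic}. Put $I_n=\int_n^{n+1}\alpha_t|\nabla J(\theta_t)|^2dt$. Since $I_n\le a_n|D_n|^2+Ca_n\Delta_n^\nu$,
\begin{equation}\label{In}
\e_nI_n\le b_n|D_n|^2+Ce_nV_n^q .
\end{equation}

\emph{Part (i).} All statements in this part hold almost surely on $\cS$. By Lemma \ref{moment}, $\sum e_nV_n^q<\infty$. In particular $b_nV_n\to0$ and $u_n\to0$. Lemma \ref{descent} and the Robbins--Siegmund theorem show that $U_n$ converges and that
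\begin{equation}\label{summable}
\sum_nb_n|D_n|^2<\infty .
\end{equation}
So $J(\theta_n)$ converges. The same theorem, applied with \eqref{In} to the partial sums of $I_n$, gives $\sum I_n<\infty$.

By Chow's theorem, $\sum M_n$ converges. Since $Y_n\le1+Y_n^{1/(1-\epsilon)}$, we also have $|R_n|\le Cb_n+Ce_nV_n^q$. Summing \eqref{decomp} therefore gives
\begin{equation}\label{travel}
|\theta_{n'}-\theta_n|\le C\sum_{k=n}^{n'-1}b_k+o(1)\qquad\text{as }n\to\infty,\text{ uniformly in }n'>n .
\end{equation}
Because $\sum b_n\ge\sum a_n=\infty$, \eqref{summable} implies $\liminf|D_n|=0$.

Suppose that, for some $h>0$, $|D_n|\ge2h$ for infinitely many $n$. For each such $n$, let $n'$ be the first later index with $|D_{n'}|<h$. Then
\[
\sum_{k=n}^{n'-1}b_k\le h^{-2}\sum_{k\ge n}b_k|D_k|^2\longrightarrow0,
\]
so $|\theta_{n'}-\theta_n|\to0$ by \eqref{travel}. But $|D_{n'}-D_n|\ge h$, which contradicts the uniform continuity of $\nabla J$. Hence $D_n\to0$. Since $\Delta_n\to0$, the limits extend from integer times to all times.

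\emph{Parts (ii) and (iii).} If $r_t\to0$, then $\Delta_n\to0$ on every path. In general, \eqref{f3} and \eqref{mom} give
\[
\e\sum_n\one_{\Omega_{0,n}}\Delta_n^p\le C\sum_na_n^p\le C\int_0^\infty\alpha_t^p\,dt .
\]
The random sum is almost surely finite, so $\Omega_{0,\infty}\subset\cS$ up to a null set. Outside $\Omega_{0,\infty}$ the sum is at least $\delta^p$. Markov's inequality now gives the probability bound for $\cS_0=\Omega_{0,\infty}\cap\cS$.

Multiply the inequality of Lemma \ref{descent} by $\one_{\Omega_{0,n}}$, and use $U_{n+1}\one_{\Omega_{0,n+1}}\le U_{n+1}\one_{\Omega_{0,n}}$. Taking expectations and summing, with \eqref{In} and \eqref{mom}, we obtain
\[
\e\sum_n\one_{\Omega_{0,n}}I_n\le CU_0+C\sum_ne_n\le C(1+\cA).
\]
In cases (a) and (b), \eqref{uniform} allows us to omit all the indicators. Then $\sum\Delta_n^p<\infty$ almost surely, so $\prob(\cS)=1$ and we can take $\cS_0=\cS$.

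\emph{Part (iv).} Fix $0<\eta<\gamma-1/p$. Then $\eta<\gamma p-1$, so we can take $q$ close enough to $p$ that $\eta<\gamma(p-\epsilon\nu)-1$. In the new unit of time, $a_n\sim T^{1-\gamma}\alpha_0n^{-\gamma}$ and $b_n=O(n^{-\gamma})$. By \eqref{sizes} and the lower bound on $r_t$,
\[
|R_n|\le Cn^{-\gamma(p-\epsilon\nu)}V_n^p .
\]
Work on $\{\theta_t\to\theta^*\}$, which is contained in $\cS$. By Lemma \ref{moment}, the series $\sum n^\eta|R_n|$ and $\sum(n^\eta b_nV_n)^p$ are almost surely finite. Hence $\sum n^\eta M_{n+1}$ converges and $n^\eta u_n\to0$. By \eqref{f3} and the Robbins--Siegmund theorem, $\sum(n^\eta\Delta_n)^p<\infty$ as well. Summation by parts gives
\[
\zeta_n:=\sum_{k\ge n}(R_k+M_{k+1})-u_n=o(n^{-\eta}).
\]
By \eqref{decomp}, the sequence $y_n=\theta_n-\theta^*+\zeta_n$ satisfies $y_{n+1}=y_n-a_nD_n$. Moreover,
\[
D_n=\nabla^2J(\theta^*)(y_n-\zeta_n)+o(|y_n|+|\zeta_n|).
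\]
For any $\lambda'<\lambda^*$ and all large $n$, it follows that
\[
|y_{n+1}|\le(1-\lambda'a_n)|y_n|+a_nn^{-\eta}.
\]
The hypotheses allow us to choose $\lambda'$ such that $\lambda'a_n-\eta/n\ge ca_n$ for large $n$. Then
\[
(n+1)^\eta|y_{n+1}|\le(1-ca_n)\,n^\eta|y_n|+2a_n ,
\]
so $n^\eta|y_n|$ is bounded. Thus $|\theta_t-\theta^*|=O(t^{-\eta})$. Applying this along a sequence $\eta\uparrow\gamma-1/p$ completes the proof.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{ergodic}}\label{appA}

For a process $\xi$, let $\xi_j^*$ be the supremum of $|\xi_t|$ over the block $[jT_0,(j+1)T_0]$. In this appendix, $(X,\tilde X)$ starts from $(x,\tilde x)$ with constant parameter $\theta$, and $(X',\tilde X')$ starts from $(x',\tilde x')$ with constant parameter $\theta'$. Both are driven by $W$.

\medskip\noindent\emph{Step 1: linear equations along the flow.} Let $h=(h^1,h^2)$ be continuous and adapted, let $\xi_0\in\R^d$, and let
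\[
d\xi_t=\big(\mu_x(X_t,\theta)\xi_t+h^1_t\big)dt+\big(\sigma_x(X_t,\theta)\xi_t+h_t^2\big)dW_t .
\]
Let $1\le k\le q$. On block $j$, split $\xi$ into the homogeneous solution started from $\xi_{jT_0}$ and the forced solution started from $0$. Apply the Markov property, \eqref{q} and Jensen's inequality to the first part, and \eqref{bdg} to the second. This gives
$\|\xi_{(j+1)T_0}\|_k\le\rho_0\|\xi_{jT_0}\|_k+C\|h_j^*\|_k$. Iterating and using \eqref{bdg} again,
\begin{equation}\label{linear}
\|\xi_j^*\|_k\le C\rho_0^j|\xi_0|+C\sum_{i\le j}\rho_0^{j-i}\|h_i^*\|_k .
\end{equation}

\medskip\noindent\emph{Step 2: moments and the stationary law.} Under A\ref{A1}, the map $(x,\theta)\mapsto X_t^{\theta,x}$ has a $C^1$ version whose derivatives solve the linearized equations \cite[Section 4.6]{Kunita}. Apply \eqref{linear} to the columns of $\tilde X$. Apply it also to the derivative of the flow along the segment from $(x',\theta')$ to $(x,\theta)$, and integrate over the segment. We obtain
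\begin{equation}\label{lip}
\|\tilde X_j^*\|_q\le C(1+e^{-cj}|\tilde x|),\qquad\|(X-X')_j^*\|_q\le C\big(e^{-cj}|x-x'|+|\theta-\theta'|\big).
\end{equation}
In particular, $\|X_t^{\theta,x}\|_q\le\|X_t^{\theta,0}\|_q+Ce^{-ct}|x|$. The Markov property at time $1$ then gives $\|X_{t+1}^{\theta,0}\|_q\le\|X_t^{\theta,0}\|_q+Ce^{-ct}$. Summing these increments,
\begin{equation}\label{xmom}
\|X_t^{\theta,x}\|_q\le C(1+e^{-ct}|x|).
\end{equation}
For a constant parameter, $\bar X$ is independent of $(X,\tilde X)$. Hence
\[
\|V(Z_t^{\theta,z})\|_q\le C\big(1+e^{-ct}\tilde V(z)\big)\big(1+e^{-ct}\bar V(z)\big),
\]
which implies \eqref{drift}.

By \eqref{lip} and \eqref{xmom}, the laws of $X_t^{\theta,x}$ and $X_{t+s}^{\theta,x}$ are within $Ce^{-ct}(1+|x|)$ of each other in the $1$-Wasserstein distance. They therefore converge to a law $\pi_\theta$, which does not depend on $x$ by \eqref{lip}. This law is invariant by the Feller property. It is the only invariant law because it attracts every starting point. With $F_t(x,\theta)=\e f(X_t^{\theta,x})$, we conclude that $F$ is bounded and that
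\begin{equation}\label{F}
|F_t(x,\theta)-F(\theta)|\le Ce^{-ct}(1+|x|),\qquad|F_t(x,\theta)-F_t(x',\theta')|\le C\big(|x-x'|+|\theta-\theta'|\big).
\end{equation}

\medskip\noindent\emph{Step 3: the sensitivity.} A bounded Lipschitz function is $\nu$-H\"older. Each column of $\tilde X-\tilde X'$ therefore solves the equation of Step 1 with
\[
|h_t|\le C\big(|X_t-X_t'|+|\theta-\theta'|\big)^\nu\big(1+|\tilde X_t'|\big).
\]
Since $\nu/p+1/p=1$, H\"older's inequality and \eqref{lip} give
\[
\|h_j^*\|_1\le C\big(e^{-cj}|x-x'|+|\theta-\theta'|\big)^\nu(1+|\tilde x'|).
\]
Put $H_t(x,\tilde x,\theta)=\e[\nabla f(X_t)\tilde X_t]$, and note that
\[
|\nabla f(X_t)\tilde X_t-\nabla f(X'_t)\tilde X'_t|\le C|\tilde X_t-\tilde X_t'|+C|X_t-X_t'|^\nu|\tilde X_t'| .
\]
Use \eqref{linear} with $k=1$ for the first term, and the same H\"older inequality for the second. This yields
\begin{equation}\label{H}
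|H_t(x,\tilde x,\theta)-H_t(x',\tilde x',\theta')|\le Ce^{-ct}|\tilde x-\tilde x'|+C\big(e^{-ct}|x-x'|^\nu+|\theta-\theta'|^\nu\big)(1+|\tilde x'|).
\end{equation}

\medskip\noindent\emph{Step 4: the gradient.} Start $(X,\tilde X)$ from $(0,0)$. By the Markov property and \eqref{H},
\[
|H_{t+s}(0,0,\theta)-H_t(0,0,\theta)|\le Ce^{-ct}\,\e\big(|\tilde X_s|+|X_s|^\nu\big)\le Ce^{-ct}.
\]
We have $H_t(0,0,\theta)=\nabla_\theta F_t(0,\theta)$, since the $L^q$ bound \eqref{lip} justifies differentiating under the expectation. Both $F_t(0,\cdot)$ and its derivative thus converge uniformly. Hence $F\in C^1$. By \eqref{lip} and \eqref{H}, $\nabla F$ is bounded and $\nu$-H\"older, and
\begin{equation}\label{Hlim}
|H_t(x,\tilde x,\theta)-\nabla F(\theta)|\le Ce^{-ct}\tilde V(z).
\end{equation}
It follows that $\nabla J=2\nabla F^\top(F-\beta)$ is bounded and $\nu$-H\"older. Finally, independence gives
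\[
\e\,G(Z_t^{\theta,z})=2H_t(x,\tilde x,\theta)^\top\big(F_t(\bar x,\theta)-\beta\big),
\]
where $|H_t|\le C\tilde V(z)$ and $|F_t-\beta|\le C\bar V(z)$. Now \eqref{decay} follows from \eqref{F} and \eqref{Hlim}, and \eqref{holder} follows from \eqref{F} and \eqref{H}.\qed

\section{Proof of Proposition \ref{classes} and of \eqref{uniform}}\label{appB}

Let $L>0$ be a bound for $|\mu_x|$.

\medskip\noindent\emph{Proof of (a).} The matrix $\Phi_t$ is invertible, so It\^o's formula applies to $|\Phi_tv|^p$ for $v\ne0$. With \eqref{Dp} it gives $\e|\Phi_tv|^p\le e^{-p\lambda t}|v|^p$, which implies A\ref{A2}.

For a unit vector $v$, let $Q_v(S)=\frac12|S|^2+\frac{q-2}2|v^\top S|^2$. This quadratic form is nonnegative, hence convex. Since $\sigma_x$ is bounded, $\langle\mu_xv,v\rangle+Q_v(\sigma_xv)\le-\lambda/2$ when $q$ is close to $p$.

Let $y_t$ be $X_t$, $\bar X_t$ or a column of $\tilde X_t$, and write $dy=B\,dt+S\,dW$, with $\bar W$ in the second case. The drift of $\phi(y)=(1+|y|^2)^{q/2}$ is
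\[
q(1+|y|^2)^{q/2-1}\big[\langle B,y\rangle+Q_{y/|y|}(S)+O(1)\big],
\]
because $|S|\le C(1+|y|)$; at $y=0$ any unit vector may be used. For a column of $\tilde X$ we have $(B,S)=(\mu_xy,\sigma_xy)+O(1)$. For $X$ and $\bar X$ we have
\[
(B,S)=\int_0^1\big(\mu_x(sy,\theta_t)y,\ \sigma_x(sy,\theta_t)y\big)ds+O(1),
\]
and we use Jensen's inequality. In each case the bracket is at most $-\frac\lambda2|y|^2+C(1+|y|)$. The drift of $\phi(y)$ is therefore at most $-c\phi(y)+C$, whatever the value of $\theta_t$.

Let $\phi_1$ be the sum of $\phi$ over $X$ and the columns of $\tilde X$, and let $\phi_2=\phi(\bar X)$. Both have bounded means. Their covariation vanishes, so the drift of $\phi_1\phi_2$ is at most $-2c\phi_1\phi_2+C(\phi_1+\phi_2)$. Hence $\phi_1\phi_2$ has bounded mean. Since $V^q\le C\phi_1\phi_2$, this proves \eqref{uniform}.

\medskip\noindent\emph{Proof of (b).} For a fixed parameter, contraction at large noise is due to Monmarch\'e \cite{Mon1}. We give an argument valid for any adapted parameter path. Let $\varsigma\ge1$ and $O_n=\int_n^{n+1}\one_{\{|X_t|\le R\}}dt$. Let $\tau$ be the first time $t\ge n$ with $|X_t|\le R$, and work on $\{\tau\le n+1\}$. Gronwall's inequality gives $\e[\sup_{[\tau,\tau+1]}|X|\,|\,\cF_\tau]\le C\varsigma$, with $C$ independent of $\varsigma$. It\^o's formula for the convex function $\sqrt{1+x_1^2}$ then yields
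\[
\frac{\varsigma^2}{2(1+R^2)^{3/2}}\,\e\Big[\int_\tau^{\tau+1}\one_{\{|X_t|\le R\}}dt\,\Big|\,\cF_\tau\Big]\le C\varsigma .
\]
Thus $\e_nO_n\le C/\varsigma$. Put $K_n=\exp(-\lambda+(L+\lambda)O_n)$. As $0\le O_n\le1$,
\[
\e_nK_n^6\le e^{-6\lambda}(1+C/\varsigma)\le e^{-3\lambda}\qquad\text{for }\varsigma\ge\varsigma_0 .
\]
The equations for $\Phi$ and $\tilde X$ have no noise. So $|\Phi_1v|\le K_0|v|$ for a constant parameter, which gives A\ref{A2}. Likewise $|\tilde X_{n+1}|\le K_n|\tilde X_n|+C$, which gives $\sup_t\|\tilde X_t\|_6\le C$.

Integrating $\mu_x$ along a ray shows that $\langle\mu(x,\theta),x\rangle\le-\lambda|x|^2+C|x|$. Hence $X$ and $\bar X$ have bounded moments of every order. The Cauchy--Schwarz inequality gives \eqref{uniform} for $q\le3$.

\medskip\noindent\emph{Proof of (c).} We use a concave function of the distance, following Eberle \cite{Eberle}. Fix $\theta$ and couple two solutions as follows.

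If $d=1$, run them independently until they meet. If $\sigma$ does not depend on $x$, represent the noise in law as $\sigma_0\,dB+(\sigma\sigma^\top-\sigma_0^2I)^{1/2}dB'$. Use the same $B'$ for both solutions and, until they meet, reflect $dB$ in the hyperplane orthogonal to their difference. In both cases the solutions move together after meeting.

Before the meeting time, the distance $y_t$ has quadratic variation rate at least $2\sigma_0^2$. Its drift is at most $Ly_t$, and at most $-\lambda y_t$ when $y_t\ge R$. Put $K=2L/\sigma_0^2$ and $k_0=e^{-KR^2}$, and define
\[
\psi(y)=\int_0^y\big(k_0+e^{-Ks^2}\big)ds .
\]
Then $\psi$ is concave and $k_0y\le\psi(y)\le2y$. For $y\le R$, the drift of $\psi(y_t)$ is at most $(-2K\sigma_0^2+2L)ye^{-Ky^2}\le-2Lk_0y$. For $y\ge R$, it is at most $-\lambda k_0y$. So $\e\psi(y_t)\le e^{-ct}\psi(y_0)$, and hence
\[
|\e X_t^{\theta,x}-\e X_t^{\theta,x'}|\le Ce^{-ct}|x-x'| .
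\]

The entries of $\Phi_t$ are nonnegative. For $d=1$, $\Phi_t$ is a stochastic exponential. In the other case it solves a linear ODE whose matrix has nonnegative off-diagonal entries. Therefore
\[
\e|\Phi_t|\le\sum_{i,j}\e\,\Phi_t^{ij}=\sum_{i,j}\partial_{x_j}\e\,(X_t^{\theta,x})_i\le Ce^{-ct}.
\]
For large $t$ this is A\ref{A2} with exponent $1$. By \eqref{q}, it holds with some exponent greater than $1$.\qed

\section{Proof of Theorem \ref{sharp}}\label{appC}

\noindent\emph{Proof of (i).} We use the familiar fact that rotating the noise changes the flow of an SDE without changing the law of a single trajectory. Let $\varsigma^2=2/\kappa$ and $\mathbf n(\varphi)=(\cos\varphi,\sin\varphi)$. Let $W^{ij}$, for $i\in\{1,2\}$ and $j\in\{0,1,2\}$, be independent planar Brownian motions. Consider
\begin{align*}
dX^i&=-X^i\,dt+\langle\mathbf n(\theta),dW^{i0}\rangle+\sum_{j=1}^2\langle\mathbf n(\varsigma X^j),dW^{ij}\rangle,\qquad i=1,2,\\
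dX^3&=(\sin\theta-X^3)\,dt,
\end{align*}
with $f(x)=x^1+x^3$ and $\beta=0$. By L\'evy's characterization, $(X^1,X^2)$ is an Ornstein--Uhlenbeck process. Thus $\pi_\theta=\mathcal N(0,\frac32I_2)\otimes\delta_{\sin\theta}$ and $J(\theta)=\sin^2\theta$.

For a unit vector $v$, put $w=v_1^2+v_2^2$. The left side of \eqref{Dp} equals $-1+\varsigma^2(w-\frac{2-p}2w^2)$. Its maximum is $p/\kappa-1$, attained at $w=1$. The plane $\{v_3=0\}$ is invariant under $\Phi_t$, and there $\e|\Phi_tv|^p=e^{p(p/\kappa-1)t}$. This proves the statement about A\ref{A2} and \eqref{Dp}.

Now run the algorithm from $Z_0=0$ and put $\xi=(\tilde X^1,\tilde X^2)$. By L\'evy's characterization, there is a Brownian motion $(B,\bar B)$ in $\R^2\times\R$, with respect to $(\cF_t)$, such that
\[
d\xi=-\xi\,dt+\sqrt{1+\varsigma^2|\xi|^2}\,dB,\qquad d\bar X^1=-\bar X^1dt+\sqrt3\,d\bar B .
\]
Moreover, $|\bar X^3|\le1$, $|\tilde X^3|\le1$, and
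\begin{equation}\label{exupdate}
\dot\theta=-2\alpha\,(\bar X^1+\bar X^3)(\xi^1+\tilde X^3).
\end{equation}

Let $\alpha$ be nonincreasing, and let $h\ge2$ be nondecreasing with $\int_0^\infty h(t)^{-\kappa}dt=\infty$. We claim that almost surely there are arbitrarily large times $\tau$ with
\begin{equation}\label{jump}
|\theta_{\tau+1}-\theta_{\tau+1/2}|\ge\alpha_{\tau+1}h(\tau).
\end{equation}

We first find large values of $|\xi|$ by the excursion argument of Motoo \cite{Motoo}. On $(0,\infty)$, $|\xi|$ is a diffusion with scale density $s'(y)=y^{-1}(1+\varsigma^2y^2)^{\kappa/2}$. Its speed density is proportional to $y(1+\varsigma^2y^2)^{-1-\kappa/2}$. The scale function is unbounded at both ends and the speed measure is finite, so $|\xi|$ is positive recurrent. Its successive cycles from $1$ to $2$ and back to $1$ are i.i.d.\ with finite mean length. For some constant $C$, the $k$-th cycle therefore ends before time $Ck$ for all large $k$, almost surely. A cycle reaches a level $y\ge2$ with probability
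\[
\frac{s(2)-s(1)}{s(y)-s(1)}\ge cy^{-\kappa}.
\]
Since $\sum_kh(Ck)^{-\kappa}=\infty$, the second Borel--Cantelli lemma shows that $|\xi_t|\ge h(t)$ at arbitrarily large times. Put $\tau_0=0$ and $\tau_{k+1}=\inf\{t\ge\tau_k+1:|\xi_t|\ge h(t)\}$. These stopping times are finite, and $|\xi_{\tau_k}|\ge h(\tau_k)$ for $k\ge1$ because $h$ is monotone.

Let $E_k$ be the event that $\xi^1>2|\xi_{\tau_k}|$ and $|\bar X^1|>2$ throughout $[\tau_k+\frac12,\tau_k+1]$. Given $\cF_{\tau_k}$, these two requirements are independent. We bound their probabilities from below.

The process $\zeta_t=\xi_{\tau_k+t}/|\xi_{\tau_k}|$ solves $d\zeta=-\zeta\,dt+\sqrt{b^2+\varsigma^2|\zeta|^2}\,dB$, with $|\zeta_0|=1$ and $b=1/|\xi_{\tau_k}|\in[0,1]$. This equation is elliptic on the connected set $\R^2\setminus\{0\}$. By the Stroock--Varadhan support theorem, the open set of paths $\{\min_{[1/2,1]}\zeta^1>2\}$ has positive probability for each $(b,\zeta_0)$. The coefficients are Lipschitz in $(b,\zeta)$, so this probability is lower semicontinuous in $(b,\zeta_0)$. By compactness it is bounded below.

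Next, $\bar X^1_{\tau_k+t}$ is $e^{-t}\bar X^1_{\tau_k}$ plus an independent Ornstein--Uhlenbeck process started at $0$. With a fixed positive probability, the latter has modulus above $2$ on $[\frac12,1]$ and a prescribed sign, which we take to be that of $\bar X^1_{\tau_k}$.

Thus $\prob(E_k|\cF_{\tau_k})\ge c>0$, and $E_k\in\cF_{\tau_{k+1}}$. By the conditional Borel--Cantelli lemma, infinitely many $E_k$ occur. On $E_k$, \eqref{exupdate} shows that $\dot\theta$ has constant sign on $[\tau_k+\frac12,\tau_k+1]$ and modulus at least $2\alpha_{\tau_k+1}h(\tau_k)$. This proves \eqref{jump}.

If $\int\alpha_t^\kappa dt=\infty$, take $h(t)=2+\pi/\alpha_{t+1}$. Then $\theta$ crosses intervals of length $\pi$ at arbitrarily large times, so $\limsup|\sin2\theta_t|=1$. If $\alpha_t=\alpha_0(1+t)^{-\gamma}$, take $h(t)=2+t^{1/\kappa}$. Then \eqref{jump} rules out convergence at the rate $o(t^{-(\gamma-1/\kappa)})$.\qed

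\medskip
The last bound does apply to the situation of Theorem \ref{main}(iv). For $\gamma\kappa>1$, Theorem \ref{main} shows that $\theta_t$ converges to a zero of $\sin2\theta$. Lemma \ref{descent} and \eqref{uniform} give $\e\lim J(\theta_t)\le J(\theta_0)+C(\cA^{1/p}+\cA)$, with $C$ independent of $\alpha$. For $\theta_0=0$ and small $\alpha_0$ this is less than $1$. The limit is then a nondegenerate minimizer with positive probability.

We can now justify the second item of Remark \ref{consequences}. In this model all derivatives of $\mu,\sigma,f$ are bounded, and $|\sigma(x,\theta)-\sigma(y,\theta)|^2\le\frac4\kappa|x-y|^2$. So \eqref{old} holds with any constant below $\kappa/4$ in place of $\frac72$. Adding nine coordinates $dX^k=-X^kdt$ makes $\sigma$ square, as in \cite{WS2}. For $1<\kappa<2$, the learning rate $(1+t)^{-1/\kappa}$ meets all the requirements of \cite{WS2}, and the algorithm fails. Letting $\kappa\uparrow2$ covers every constant below $\frac12$.

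\medskip\noindent\emph{Proof of (ii).} The mechanism is the classical instability of fast switching between stable linear systems; here the algorithm produces the switching itself. Let $\phi_1\ge0$ be smooth and $2\pi$-periodic, with mean $3$ and support in $(0,\pi)$ modulo $2\pi$. Put $\phi_2(\theta)=\phi_1(\theta+\pi)$, so that $\phi_1\phi_2=0$. Take $\sigma=0$, $f(x)=x^1+x^2+x^3$, $\beta=2$ and
\[
\mu(x,\theta)=\big(-x^1+\phi_1(\theta)\tanh x^2,\ -x^2+\phi_2(\theta)\tanh x^1,\ -x^3+\sin\theta\big).
\]
For fixed $\theta$, the matrix $\mu_x+I$ vanishes except in one fixed off-diagonal position. Hence $|\Phi_t|\le C(1+t)e^{-t}$, and A\ref{A2} holds with $p=2$. The stationary law is the point mass at $(0,0,\sin\theta)$, so $J(\theta)=(\sin\theta-2)^2$.

Start from $X_0=\bar X_0=0$ and $\tilde X_0=(S_0/2,S_0/2,0)$, with $S_0>2$. The first two coordinates of $X$ and $\bar X$ remain zero, and $|\bar X^3|\le1$. Write $\tilde X=(u,v,w)$ and $S=u+v$. Then $u,v>0$, $|w|\le1$, and
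\[
\dot u=-u+\phi_1(\theta)v,\qquad\dot v=-v+\phi_2(\theta)u,\qquad\dot\theta=\frac{2(2-\bar X^3)(S+w)}{1+t}.
\]
While $S\ge2$, we have $\dot\theta\ge S/(1+t)$ and $|\ddot\theta|\le C\dot\theta$. The ratios $u/S$ and $v/S$ have bounded derivatives. Let $P_i$ be a periodic antiderivative of $\phi_i-3$, and put
\[
\Lambda=\log S-\frac{P_1(\theta)v+P_2(\theta)u}{\dot\theta S}.
\]
We have $\frac d{dt}\log S=2+(\phi_1-3)\frac vS+(\phi_2-3)\frac uS$. The last two terms cancel in $\dot\Lambda$. So there is $C_1$, independent of $S_0$, such that while $S\ge2$,
\[
\dot\Lambda\ge2-C_1/\dot\theta,\qquad|\Lambda-\log S|\le C_1/\dot\theta .
\]
As long as $S\ge2$ and $\dot\theta\ge C_1$, it follows that
\[
S_t\ge S_0e^{t-2},\qquad\dot\theta_t\ge\frac{S_0e^{t-2}}{1+t}\ge S_0e^{-2}.
\]
Choose $S_0>e^2\max\{2,C_1\}$. By continuity these bounds then hold for all $t$. Hence $\dot\theta_t\to\infty$, the event $\cS$ fails, and $\nabla J(\theta_t)=2(\sin\theta_t-2)\cos\theta_t$ does not tend to zero.\qed

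\end{document}
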